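# A short proof of the critical Sobolev regularity of $\log\partial\phi$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baisón, Clop and Orobitg proved that if a compactly supported Beltrami coefficient $\mu$ lies in $W^{\alpha,2/\alpha}(\mathbb C)$ with $\frac12<\alpha<1$, then so does $\log\partial\phi$, where $\phi$ is the principal solution. We prove this by differentiating along the path $t\mu$ and applying Gronwall's inequality. The proof uses no commutator estimates, compact operators or Fredholm theory. It covers all $0<\alpha<1$ and gives a bound that is linear in the Sobolev seminorm of $\mu$.

## 1. The result

Throughout, $0<\alpha<1$ and $p=2/\alpha$, so $p>2$. As in [BCO], we put $D^\alpha=(-\Delta)^{\alpha/2}$ and
$$W^{\alpha,p}=\{f\in L^p(\mathbb C):D^\alpha f\in L^p(\mathbb C)\}.$$

Let $\mu$ have compact support and satisfy $\|\mu\|_\infty\le k<1$. For complex $t$ with $|t|k<1$, let $\phi_t$ be the principal solution of
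$$\bar\partial\phi_t=t\mu\,\partial\phi_t .$$
This is the homeomorphic $W^{1,2}_{\rm loc}$ solution with $\phi_t(z)-z\to0$ at infinity. We write $\phi=\phi_1$. By $\log\partial\phi(z)$ we mean the usual branch, obtained by continuing $\log\partial\phi_t(z)$ from the value $0$ at $t=0$. Its existence for almost every $z$ is checked in Section 4.

**Theorem.** *Let $0<\alpha<1$ and $p=2/\alpha$. Suppose that $\mu\in W^{\alpha,p}$ has compact support in $\{|z|<R\}$ and that $\|\mu\|_\infty\le k<1$. Then $\log\partial\phi\in W^{\alpha,p}$, and*
$$R^{-\alpha}\|\log\partial\phi\|_p+\|D^\alpha\log\partial\phi\|_p\le C(\alpha,k)\,\|D^\alpha\mu\|_p .$$

### Previous results

The analogous membership statements for $VMO$ and $W^{1,2}$ are due to Hamilton [H] and to Clop, Faraco, Mateu, Orobitg and Zhong [CFMOZ], respectively.

Baisón, Clop and Orobitg [BCO, Theorem 1] proved that $\log\partial\phi\in W^{\alpha,p}$ when $\frac12<\alpha<1$, with unspecified dependence on the norm of $\mu$. They invert $I-\mu\mathcal B$, where $\mathcal B$ is the Beurling transform, on a Sobolev space of negative order. This requires:

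- the Kenig–Ponce–Vega inequality;
- a compactness theorem for the commutator $[\mu,D^{1-\alpha}]$;
- Iwaniec's $L^p$ invertibility theorem for $VMO$ coefficients;
- two Fredholm index arguments.

The commutator is the source of their restriction on $\alpha$.

Later, Prats [P] obtained $\bar\partial\phi\in W^{\alpha,s}$ for $1<s<p$ using Kato–Ponce commutators. Di Plinio, Green and Wick [DGW] obtained quantitative resolvent bounds in first-order Sobolev spaces using weights. I know of no other proof of the theorem of [BCO], and of no earlier proof for $\alpha\le\frac12$.

### What is new

The contributions are the short proof, the range $0<\alpha\le\frac12$, and the linear estimate.

The variational formula in Lemma 2 is classical and goes back to Ahlfors and Bers; see [A, Ch. V]. Hamilton, following an argument of Reimann, used it together with the quasiconformal invariance of $BMO$ to bound $\log\partial\phi$ in $BMO$; see [H] and the account in [AIPS].

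Our observation is that the same formula gives a closed inequality in $W^{\alpha,p}$. Apart from a change of variables, it involves the unknown $g=\log\partial\phi_t$ only through $e^{2i\operatorname{Im}g}$. This is a bounded Lipschitz function of $g$, so Gronwall's inequality applies.

## 2. Classical tools

From now on, $C$ denotes constants depending only on $\alpha$ and $k$. The theorem is invariant under dilations, so we take $R=1$. We write $\mathbb D$ for the unit disc.

Let $\mathcal C$ be the Cauchy transform, so that $\bar\partial\mathcal C=I$ and $\partial\mathcal C=\mathcal B$. The operator $\mathcal B$ is a Fourier multiplier, bounded on $L^s$ for $1<s<\infty$ and isometric on $L^2$. It satisfies $\partial V=\mathcal B\bar\partial V$ for $V\in W^{1,s}(\mathbb C)$. See [AIM, Ch. 4].

### The seminorm

Put
$$Sf(z)=\left(\int_{\mathbb C}\frac{|f(z)-f(w)|^2}{|z-w|^{2+2\alpha}}\,dA(w)\right)^{1/2},\qquad [f]=\|Sf\|_p .$$
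Stein's characterization of potentials [S] applies to all finite exponents greater than $2/(1+\alpha)$, hence to $p$. It says that a function $f\in L^p$ lies in $W^{\alpha,p}$ if and only if $[f]<\infty$, and that then $[f]\simeq\|D^\alpha f\|_p$. (The equivalence is often stated with $\|f\|_p$ added to both sides. Dilation removes that term.)

Since $\mathcal B$ commutes with $D^\alpha$,
$$[\mathcal Bf]\le C[f]\qquad(f\in W^{\alpha,p}).\tag{1}$$
If $F$ is $L$-Lipschitz on the range of $(f_1,f_2)$, the definition of $S$ gives
$$[F(f_1,f_2)]\le L\,([f_1]+[f_2]).\tag{2}$$

The next lemma and its proof are well known; see for instance the introduction of [KKSS].

**Lemma 1.** *Let $\psi:\mathbb C\to\mathbb C$ be $K$-quasiconformal and bi-Lipschitz. If $f\in W^{\alpha,p}$, then $f\circ\psi\in W^{\alpha,p}$ and $[f\circ\psi]\le C(\alpha,K)[f]$.*

*Proof.* Consider the linear map $f\mapsto f\circ\psi$ on functions modulo constants. We have
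$$\|\nabla(f\circ\psi)\|_2\le K^{1/2}\|\nabla f\|_2,\qquad \|f\circ\psi\|_{BMO}\le C(K)\|f\|_{BMO}.$$
The first bound is a change of variables using $|D\psi|^2\le KJ_\psi$. The second is Reimann's theorem [R]. The complex interpolation space $[BMO,\dot W^{1,2}]_\alpha$ is $\dot W^{\alpha,2/\alpha}$, with norm equivalent to $\|D^\alpha f\|_p$ [FJ, Corollary 8.3]. Interpolating the two bounds gives the estimate. The bi-Lipschitz assumption serves only to ensure that $f\circ\psi\in L^p$. ∎

### Smooth coefficients

Since $\|\mathcal B\|_{L^q\to L^q}\to1$ as $q\to2$, we can fix $q\in(2,p]$ and $r>1$ with
$$rk\,\|\mathcal B\|_{L^q\to L^q}<1 .$$
In particular $rk<1$. For $\mu\in C_c^\infty(\mathbb D)$ with $\|\mu\|_\infty\le k$, and for $|t|\le r$, put
$$g_t=\mathcal C\sum_{j\ge0}t^{j+1}(\mu\mathcal B)^j\,\partial\mu .$$
The series converges in $L^q(\mathbb D)$, and $\bar\partial g_t=t\mu\,\partial g_t+t\,\partial\mu$. The textbook construction of the principal solution ([A, Ch. V], [AIM, §5.2]) shows that $\phi_t$ is a $C^1$ diffeomorphism of $\mathbb C$ with
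$$\phi_t=z+\mathcal C(t\mu e^{g_t}),\qquad \partial\phi_t=e^{g_t},\qquad \bar\partial\phi_t=t\mu e^{g_t}.\tag{3}$$

Because $2<q\le p$, the operator $\mathcal C$ maps $L^q(\mathbb D)$ boundedly into $W^{1,q}(\mathbb C)$, and $W^{1,q}(\mathbb C)$ embeds in both $C_0(\mathbb C)$ and $W^{\alpha,p}$. Hence $t\mapsto g_t$ and $t\mapsto\phi_t-z$ are holomorphic with values in $W^{1,q}$. Each $g_t$ is bounded, so each $\phi_t$ is bi-Lipschitz.

These facts are used only to justify the computations below. Neither the $W^{1,q}$ norms nor the bi-Lipschitz constants enter the estimates.

## 3. Proof for smooth coefficients

Let $\mu\in C_c^\infty(\mathbb D)$ with $\|\mu\|_\infty\le k$. A dot denotes $d/dt$.

**Lemma 2.** *For $0\le t\le1$,*
$$\dot g_t=\big(\mathcal B(b_t\circ\phi_t^{-1})\big)\circ\phi_t+\frac{t|\mu|^2}{1-t^2|\mu|^2},
\qquad\text{where}\quad b_t=\frac{\mu\,e^{2i\operatorname{Im}g_t}}{1-t^2|\mu|^2}.\tag{4}$$

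*Proof.* Fix $t$ and write $g=g_t$. Let $V=\dot\phi_t\circ\phi_t^{-1}$, which lies in $W^{1,q}$. Put $a=(\partial V)\circ\phi_t$ and $b=(\bar\partial V)\circ\phi_t$.

We compute $\partial\dot\phi_t$ and $\bar\partial\dot\phi_t$ in two ways: by differentiating (3) in $t$, and by applying the chain rule to $\dot\phi_t=V\circ\phi_t$. This gives
$$\dot g\,e^{g}=a\,e^{g}+t\bar\mu\,b\,e^{\bar g},\qquad
(\mu+t\mu\dot g)\,e^{g}=t\mu\,a\,e^{g}+b\,e^{\bar g}.$$
Subtracting $t\mu$ times the first equation from the second yields $\mu e^g=(1-t^2|\mu|^2)\,b\,e^{\bar g}$. Thus $b=b_t$, and the first equation becomes
$$\dot g=a+\frac{t|\mu|^2}{1-t^2|\mu|^2}.$$
Finally, $a\circ\phi_t^{-1}=\partial V=\mathcal B\bar\partial V=\mathcal B(b_t\circ\phi_t^{-1})$. ∎

**The main estimate.** For $0\le t\le 1$, the functions
$$(m,\theta)\mapsto\frac{m\,e^{2i\theta}}{1-t^2|m|^2},\qquad m\mapsto\frac{t|m|^2}{1-t^2|m|^2}\qquad(|m|\le k,\ \theta\in\mathbb R)$$
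are Lipschitz with constants depending only on $k$. By (2), the last term of the formula for $\dot g_t$ has seminorm at most $C[\mu]$, and
$$[b_t]\le C([\mu]+[g_t]).$$
As $b_t$ is bounded and compactly supported, it lies in $W^{\alpha,p}$.

The maps $\phi_t$ and $\phi_t^{-1}$ are $K$-quasiconformal with $K=\frac{1+k}{1-k}$. Applying Lemma 1 twice and (1) once to (4), we obtain
$$[\dot g_t]\le C([\mu]+[g_t]).$$
Since $g_0=0$ and $[\,\cdot\,]$ is a continuous seminorm on $W^{1,q}$, the function $t\mapsto[g_t]$ is continuous and satisfies
$$[g_t]\le C\int_0^t([\mu]+[g_s])\,ds .$$
Gronwall's inequality gives
$$[g_1]\le(e^C-1)\,[\mu].\tag{5}$$

**The $L^p$ norm.** The function $g=g_1$ is holomorphic in $|z|>1$ and vanishes at infinity. It therefore has mean zero on the annulus $E=\{1<|w|<2\}$. For $|z|<3$, Cauchy–Schwarz gives
$$|g(z)|\le\frac1{|E|}\int_E|g(z)-g(w)|\,dA(w)\le C\,Sg(z).$$
Hence $\|g\|_{L^p(3\mathbb D)}\le C[g]$. By the mean value property, $|g|\le C[g]$ on $|z|=2$. The maximum principle for $zg(z)$ then gives $|g(z)|\le C[g]/|z|$ for $|z|\ge2$. Since $p>2$, it follows that $\|g\|_p\le C[g]$. Together with (5), this proves
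$$\|g_1\|_p+[g_1]\le C\,\|D^\alpha\mu\|_p .\tag{6}$$

## 4. Passing to the limit

Let $\mu$ be as in the theorem, with $R=1$. Mollification gives $\mu_n\in C_c^\infty(\mathbb D)$ with
$$\|\mu_n\|_\infty\le k,\qquad\|D^\alpha\mu_n\|_p\le\|D^\alpha\mu\|_p,\qquad\mu_n\to\mu\ \text{ a.e.}$$
Let $g_{n,t}$ be the function $g_t$ associated with $\mu_n$. We show that $g_{n,1}\to\log\partial\phi$ almost everywhere along a subsequence.

The Neumann series for the principal solution [AIM, Ch. 5] reads
$$\partial\phi_t=1+\sum_{j\ge1}t^ju_j,\qquad u_1=\mathcal B\mu,\quad u_{j+1}=\mathcal B(\mu u_j).$$
Define $u_{n,j}$ in the same way from $\mu_n$. Both $u_j$ and $u_{n,j}$ have $L^2$ norm at most $\sqrt\pi\,k^j$. By induction on $j$ and dominated convergence, $u_{n,j}\to u_j$ in $L^2$. Since $rk<1$, we get
$$\sum_j r^j|u_j|\in L^2,\qquad \sum_j r^j|u_{n,j}-u_j|\to0\ \text{ in }L^2 .$$
Pass to a subsequence along which the last convergence holds almost everywhere.

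For almost every $z$, the identity $e^{g_{n,t}(z)}=1+\sum_jt^ju_{n,j}(z)$ holds for all $n$ and a countable dense set of $t$. By continuity it holds for all $|t|\le r$. So, for almost every $z$, the zero-free holomorphic functions $t\mapsto e^{g_{n,t}(z)}$ converge uniformly on $|t|\le r$ to $t\mapsto\partial\phi_t(z)$.

The limit equals $1$ at $t=0$, so by Hurwitz's theorem it has no zeros in $|t|<r$. Thus the branch of the logarithm described in Section 1 exists. Since $g_{n,0}=0$, the logarithms converge as well, and $g_{n,1}(z)\to\log\partial\phi(z)$.

Fatou's lemma, applied in $w$ and in $z$, together with (6), now gives
$$\|\log\partial\phi\|_p+[\log\partial\phi]\le\liminf_{n\to\infty}\big(\|g_{n,1}\|_p+[g_{n,1}]\big)\le C\,\|D^\alpha\mu\|_p .$$
By Stein's characterization, $\log\partial\phi\in W^{\alpha,p}$, with the stated estimate. ∎
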